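\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Po{\operatorname{Po}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\op{o_{\mathrm p}}
\newcommand\dd{\,\mathrm d}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}
\newcommand\ind[1]{\boldsymbol1\{#1\}}
\newcommand\cF{\mathcal F}
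\newcommand\cG{\mathcal G}
\newcommand\cE{\mathcal E}

\title{Components of a partially uncovered graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices of a graph are uncovered in random order, and we count the
components of the visible part. At a fixed time, this is the number of
clusters in site percolation. Janson found the limiting process for trees,
and asked what happens for other graphs.

We show that for every graph and every time, the Kolmogorov distance to a
normal distribution is $O(\Delta\log^2n/\sigma)$, where $n$ is the number
of vertices, $\Delta\ge1$ the maximum degree and $\sigma^2$ the variance.
This is optimal up to the logarithmic factor, and holds also at a critical
point. For any sequence of graphs, and any normalization that tends to
infinity and keeps the variances bounded, the process is asymptotically
Gaussian if and only if it has no macroscopic jumps. In general it splits
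into a Gaussian part and an independent contribution from a few vertices.
For locally convergent sparse graphs we obtain convergence in $D[0,1]$, in
both discrete and continuous time.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Give each vertex of a finite graph $G$ an independent uniformly distributed
time in $[0,1]$, at which it becomes visible. The visible vertices at time
$p$ induce a random subgraph, which is site percolation on $G$ with
parameter $p$. This paper is about the number $K(p)$ of components of this
subgraph, both for a single $p$ and as a stochastic process.

The uncovering process was studied by Hackl, Panholzer and Wagner
\cite{HPW} for a random labelled tree. Janson \cite{Janson} proved
functional limit theorems for the number of visible edges in general
graphs. In a forest, the number of components is the number of vertices
minus the number of edges, and this gave him a limit theorem for $K$ when
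$G$ is a tree \cite[Theorem 8.1]{Janson}. He left the case of graphs with
cycles as an open problem \cite[Problem 8.3]{Janson}. The difficulty is
that $K$ is then no longer a sum of local terms. The effect of one vertex
depends on whether its neighbours are joined by paths that may be very
long, and the process may pass through phase transitions.

We answer the question for arbitrary graphs. The main result
(Theorem~\ref{TA}) is a Berry--Esseen bound for $K(p)$, with a universal
constant and without any assumption on $G$ or $p$. For graphs of bounded
degree and fixed $p$ it gives the rate $n^{-1/2}\log^2n$. We then give a
necessary and sufficient condition for the process to be asymptotically
Gaussian (Theorem~\ref{TB}), and describe what happens when it fails
(Theorem~\ref{TC}). Finally, Theorem~\ref{TD} is a counterpart of Janson's
theorem for sparse graphs with cycles. Some new phenomena appear. The limit
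at a single time can be log-normal although every vertex has a negligible
influence, and the degree conditions in \cite{Janson} do not imply that the
limit process is continuous.

\begin{remark}
Central limit theorems for the number of percolation clusters are known for
several special classes of graphs, mostly for bond percolation. Zhang
\cite{Zhang} and Penrose \cite{Penrose} treated boxes in $\mathbb Z^d$ for
all $p$, Sugimine and Takei \cite{ST} regular trees and some fractal
lattices, and de Ara\'ujo, Machado and Coletti \cite{AMC} quasi-transitive
graphs of subexponential growth. These graphs have bounded degrees. For the
related problem of minimal spanning trees, Chatterjee and Sen \cite{CS}
obtained rates of convergence from Stein's method and bounds on two-arm
probabilities; their rates are limited by what is known about these
probabilities near the critical point. We do not know any earlier proof of
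a rate $n^{-1/2+o(1)}$ for the number of clusters that is valid at the
critical point of $\mathbb Z^d$ for general $d$.
\end{remark}

Like \cite{Janson}, we use martingales in the uncovering time. We combine
them with Stein's method, in the spirit of \cite{Chatterjee,PSTU}, and thus
have to control second differences of $K$. We do not estimate these one at
a time. Instead we dominate them by a random positive semidefinite matrix,
and bound the operator norm of its conditional expectation when a time $s$
remains (Lemma~\ref{Lkey}). The proof of this bound builds on the idea of
Aizenman, Kesten and Newman \cite{AKN} to compare a cluster with its
boundary; see also \cite{GGR,Cerf,Hutchcroft}. The bound is of order $1/s$,
and a direct application would lead to the integral $\int\!\dd s/s^2$.
Positive semidefiniteness reduces this to $\int\!\dd s/s$, which costs only
a logarithm.

Section~\ref{Snot} contains notation, Section~\ref{Smain} the results and
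Section~\ref{Sex} examples. After some preliminaries in
Section~\ref{Sprel}, the key estimate is proved in Section~\ref{Skey}. The
theorems are proved in Sections~\ref{SpfA}--\ref{SpfD}.

\section{Notation}\label{Snot}

\subsection{General notation}
For a vector $x$, we let $x'$ be its transpose, $|x|$ its Euclidean norm
and $|x|_4$ its $\ell^4$ norm. The operator norm of a matrix $B$ is
$\|B\|$. We write $x^+:=\max(x,0)$ and $x^-:=(-x)^+$, and let $\Phi$ be the
standard normal distribution function. $C$ and $c$ are positive constants
that may change between occurrences; in Sections~\ref{Skey} and~\ref{SpfA}
they are universal. $Y_n=\op(b_n)$ means that $Y_n/b_n\to0$ in probability.
The space $D[0,1]$ has the Skorohod topology \cite{Billingsley}.

\subsection{Notation for the uncovering process}
Let $G$ be a deterministic graph with vertex set $V=\{1,\dots,n\}$, degrees
$d_v$ and maximum degree $\Delta$. We write $u\sim v$ for adjacency, and
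$S\cup u$ for $S\cup\{u\}$. For $A\subseteq V$, let $\partial A$ be the set
of vertices outside $A$ with a neighbour in $A$, and let
$\bar A:=A\cup\partial A$. A \emph{component of $S$} is the vertex set of a
component of the induced subgraph $G[S]$, and $\kappa(S)$ is the number of
components of $S$. Let $\nu_u(S)$ be the number of components of
$S\setminus u$ that contain a neighbour of $u$. Then
\begin{equation}\label{nu}
 \kappa(S\cup u)-\kappa(S\setminus u)=1-\nu_u(S).
\end{equation}

Let $U_v$, $v\in V$, be independent and uniform on $[0,1]$, and define
\[
 V_p:=\{v:U_v\le p\},\qquad K(p):=\kappa(V_p),\qquad N(p):=|V_p|.
\]
In the discrete-time version, $\dot K_k$ is the number of components when
exactly $k$ vertices are visible. For a sequence of graphs $G_n$, where
$G_n$ has $n$ vertices, we add a subscript $n$ when needed. (The sequence
may be defined only for some values of $n$.)

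We say that $G_n$ \emph{converges locally} to a random rooted locally
finite graph $(G_\infty,o)$ if, for every $r$, the ball of radius $r$ about
a uniformly random vertex of $G_n$ converges in distribution to the ball of
radius $r$ about $o$.

\section{Main results}\label{Smain}

We first consider a single time. Let
\begin{equation}\label{Lambda}
 \Lambda:=1+\min(\Delta,\,p\Delta+\log n).
\end{equation}
With high probability, no vertex has more than $C\Lambda$ visible
neighbours.

\begin{theorem}\label{TA}
There is a universal constant $C$ such that for every graph with $n\ge2$
vertices and every $p\in(0,1)$, with $\sigma^2:=\Var K(p)$,
\begin{equation}\label{ta}
 \sup_z\Bigl|\P\Bigl(\frac{K(p)-\E K(p)}\sigma\le z\Bigr)-\Phi(z)\Bigr|
 \le C\,\frac{\Lambda\log^2n}{\sigma}.
\end{equation}
Furthermore,
\begin{equation}\label{tavar}
 \sigma^2\ge\frac18\sum_v(1-p)^{d_v+1}\min\Bigl(p,\frac1{d_v+1}\Bigr).
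\end{equation}
\end{theorem}

The ratio $\Lambda/\sigma$ cannot be improved in general, see
Example~\ref{Estar}. The variance may be much smaller than $n$, and
\eqref{tavar} can be used to remove either $n$ or $\sigma$ from the bound.

\begin{corollary}\label{CA}
\textup{(i)} Let $p\in(0,1)$ be fixed. For any sequence of graphs such that
$\sigma/(1+\Delta)^3\to\infty$, $K(p)$ is asymptotically normal.

\textup{(ii)} Let $G$ be $d$-regular and $p\le1/2$, and let
$\mu:=np(1-p)^d$ be the expected number of isolated visible vertices. Then
the left-hand side of \eqref{ta} is at most $C\mu^{-1/2}\log^{7/2}n$.
\end{corollary}

We turn to the process. Let $G_n$ be any graphs, and let $\beta_n$ be
positive numbers such that
\begin{equation}\label{var}
 \beta_n\to\infty\qquad\text{and}\qquad
 \Var K_n(p)=O(\beta_n^2)\quad\text{for every fixed }p\in(0,1).
\end{equation}
Define $Z_n(p):=(K_n(p)-\E K_n(p))/\beta_n$. We say that $Z_n$ is
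\emph{asymptotically Gaussian} if, for all $p_1,\dots,p_k\in(0,1)$, every
subsequential limit in distribution of $(Z_n(p_i))_{i=1}^k$ is normal,
possibly degenerate.

\begin{theorem}\label{TB}
Assume \eqref{var}. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $Z_n$ is asymptotically Gaussian.
\item[(ii)] For every $p_0>0$,
 $\sup_{p\ge p_0}|K_n(p)-K_n(p-)|=\op(\beta_n)$.
\item[(iii)] For every $p\in(0,1)$, $\max_u\E\nu_u(V_p)=o(\beta_n)$.
\end{enumerate}
When these hold, the covariance matrix of a limit in \textup{(i)} is the
limit of the covariance matrices.
\end{theorem}

There are no logarithmic factors here, and no exceptional times. In
particular, the theorem applies with $\beta_n=\sqrt n$ under the conditions
$\sum_vd_v^2=O(n)$ and $\Delta=o(\sqrt n)$ of \cite[Theorems 3.1 and
8.1]{Janson}; see \eqref{poincare} below. It is essential that \eqref{var}
is assumed for more than one $p$, see Example~\ref{Elog}.

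When (ii) fails, a few vertices are responsible. The rest of the
fluctuation is still Gaussian, and it is independent of these vertices.

\begin{theorem}\label{TC}
Assume \eqref{var}. The vertices of each $G_n$ can be numbered such that
every subsequence has a further subsequence along which the following
holds. Let $W_n:=\sum_{i=1}^kc_iZ_n(p_i)$ be any fixed linear combination,
let $\cG_J:=\sigma(U_1,\dots,U_J)$, and let
$W_{n,J}:=W_n-\E(W_n\mid\cG_J)$. Then
\begin{equation}\label{tc}
 \lim_{J\to\infty}\limsup_{n\to\infty}
 \E\Bigl|\E\bigl(e^{\ii W_{n,J}}\mid\cG_J\bigr)-e^{-\Var W_{n,J}/2}\Bigr|=0.
\end{equation}
\end{theorem}

Thus every limit of $(Z_n(p_i))_i$ is a sum of two independent vectors. One
is normal. The other is the limit of $(\E(Z_n(p_i)\mid\cG_J))_i$ as first
$n\to\infty$ and then $J\to\infty$.

For sparse graphs, we can identify the limit and show convergence in
$D[0,1]$. Consider percolation on a rooted graph $(G_\infty,o)$. Let
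$I_A(p)$ be the indicator that the finite connected set $A$ is a component
of $V_p$, and define
\begin{align}
 f(p)&:=\E\sum_{A\ni o}\frac{I_A(p)}{|A|},\notag\\
 \varsigma(p,q)&:=\lim_{M\to\infty}\E
 \sum_{\substack{A_1,A_2:\ o\in\bar A_1\cap\bar A_2\\
                 |\bar A_1|,|\bar A_2|\le M}}
 \frac{\Cov\bigl(I_{A_1}(p),I_{A_2}(q)\mid G_\infty\bigr)}
      {|\bar A_1\cap\bar A_2|}.\label{cov}
\end{align}

\begin{theorem}\label{TD}
Suppose that $G_n$ converges locally to $(G_\infty,o)$, and that the
squared degree of a uniformly random vertex of $G_n$ is uniformly
integrable. Then $f$ is continuously differentiable on $(0,1)$, the limit
\eqref{cov} exists, and in $D[0,1]$,
\begin{align}
 n^{-1/2}\bigl(K_n(p)-\E K_n(p)\bigr)&\dto Z(p),\label{tdc}\\
 n^{-1/2}\bigl(\dot K_{n,\lfloor np\rfloor}-\E K_n(p)\bigr)&\dto\dot Z(p),
 \label{tdd}
\end{align}
where $Z$ and $\dot Z$ are continuous centred Gaussian processes. For
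$0<p\le q<1$, their covariances are $\varsigma(p,q)$ and
$\varsigma(p,q)-p(1-q)f'(p)f'(q)$, respectively.
\end{theorem}

Uniform integrability cannot be replaced by the conditions in
\cite{Janson}, see Example~\ref{Ejump}. All results can be applied to
random graphs by conditioning on the graph, and then the centring is the
conditional mean.

We have not been able to remove the logarithms in Theorem~\ref{TA}, and we
have no example showing that they are needed.

\begin{problem}
Is $K(p)$ asymptotically normal whenever $(1+p\Delta)/\sigma\to0$?
\end{problem}

\section{Examples}\label{Sex}

\begin{example}\label{Ebounded}
Fix $p$ and let the degrees be bounded. Then $\sigma^2\ge cn$ by
\eqref{tavar}, and the error in \eqref{ta} is $O(n^{-1/2}\log^2n)$. Since
$K(p)$ is an integer and $\sigma^2=O(n)$, the error is at least
$cn^{-1/2}$. This includes expanders, and boxes in $\mathbb Z^d$ at the
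critical point. Theorem~\ref{TD} applies to every locally convergent
sequence of such graphs.
\end{example}

\begin{example}
Let $G$ be any $d$-regular graph and $p=a/d\le1/2$, with $a>0$ fixed. Then
$\sigma^2\ge cn/d$, and the error is $O((d/n)^{1/2}\log^3n)$. For the
hypercube $\{0,1\}^d$ and a fixed $p<1/2$, Corollary~\ref{CA}(ii) shows
that the error is exponentially small in $d$.
\end{example}

\begin{example}\label{Estar}
Let $G$ consist of $m$ disjoint stars with $d$ leaves each, and fix $p$ and
$m$. As $d\to\infty$, $K(p)/d\dto p\Bin(m,1-p)$. Hence the error in
\eqref{ta} is, for large $d$, at least $c\,m^{-1/2}$, and $m^{-1/2}$ is the
order of $\Lambda/\sigma$. In Theorem~\ref{TC}, with $\beta_n=d$, the whole
limit comes from the $m$ centres.
\end{example}

\begin{example}\label{Elog}
Take a clique with $m=k^2$ vertices. For every subset $A$ of the clique,
add $k^{2m-|A|}$ new vertices, each with neighbourhood $A$. Fix $p$. Given
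that $h$ vertices of the clique are hidden, $K(p)$ differs by at most 1
from a variable with distribution $\Bin(k^{2m}(1+1/k)^h,p)$. Since
$h\sim\Bin(k^2,1-p)$, we obtain as $k\to\infty$
\[
 K(p)/\E K(p)\dto\exp\bigl(\sqrt{p(1-p)}\,\xi-p(1-p)/2\bigr),
 \qquad\xi\sim N(0,1).
\]
Here $\sigma$ is of the same order as $\E K(p)$, while
$\max_u\E\nu_u(V_p)=O(\sigma/k)$. So at a single time, negligible
influences do not imply normality.
\end{example}

\begin{example}\label{Ejump}
A \emph{block} has a centre adjacent to $2d$ vertices, which are arranged
in $d$ pairs. The two vertices of each pair are also joined by $2^\ell$
internally disjoint paths, each with $\ell$ inner vertices. Let $G_n$
consist of $d$ blocks together with isolated vertices, where $n=d^3$,
$\ell\to\infty$ and $4^\ell=o(d)$. Then $\sum_vd_v^2\sim4n$ and
$\Delta=o(\sqrt n)$, so the process is asymptotically Gaussian with
$\beta_n=\sqrt n$.

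For $p\ne1/2$, the probability that one of the $2^\ell$ paths has all its
inner vertices visible tends to $\ind{p>1/2}$. Hence a centre $u$ has
$\E\nu_u(V_p)\sim d(2p-p^2\ind{p>1/2})$. Given the state of the centre, the
variance from a block is $O(d4^\ell)=o(d^2)$. Thus, by \eqref{nu},
\[
 n^{-1}\Var K_n(p)\to p(1-p)\bigl(1+(2p-p^2\ind{p>1/2})^2\bigr),
\]
which is discontinuous at $1/2$. All jumps of $K_n$ are $o(\sqrt n)$, so a
limit in $D[0,1]$ would be a continuous Gaussian process. Therefore $Z_n$
does not converge in $D[0,1]$.
\end{example}

\section{Preliminaries}\label{Sprel}

It is convenient to change to exponential time. Let $T_v:=-\log(1-U_v)$ and
$X_t:=\{v:T_v\le t\}$, so that $V_p=X_\tau$ for $\tau=-\log(1-p)$. Let
$(\cF_t)$ be the filtration of the Markov chain $(X_t)$. For a function $g$
on the subsets of $V$, define
\[
 D_ug(S):=g(S\cup u)-g(S),\qquad P_sg(S):=\E g(S\cup X_s).
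\]
These operators commute, and $\E(g(X_{t+s})\mid\cF_t)=P_sg(X_t)$. Note that
$D_u\kappa(S)=\ind{u\notin S}(1-\nu_u(S))$.

Let $F$ be a function of finitely many of the sets $X_t$, and let
$D_{u,t}F$ be the change in $F$ when $T_u$ is replaced by $\min(T_u,t)$.
Let $\tilde I_u(t):=\ind{T_u\le t}-\min(T_u,t)$. Dynkin's formula gives
\begin{equation}\label{clark}
 F=\E F+\sum_u\int_0^\infty\E(D_{u,t}F\mid\cF_t)\dd\tilde I_u(t),
\end{equation}
where, as in all stochastic integrals below, the integrand is evaluated
just before a jump. The martingales $\tilde I_u$ are orthogonal, and thus
for two such variables
\begin{equation}\label{covid}
 \Cov(F,F_1)=\int_0^\infty\sum_u
 \E\bigl[\E(D_{u,t}F\mid\cF_t)\,D_{u,t}F_1\bigr]\dd t.
\end{equation}
(See \cite{LP} for general Poisson processes.) In particular, $\Var F\le
\int_0^\infty\sum_u\E(D_{u,t}F)^2\dd t$, and
\begin{equation}\label{poincare}
 \Var g(X_\tau)=\int_0^\tau\sum_u\E\bigl(P_sD_ug(X_{\tau-s})\bigr)^2\dd s
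 \le\tau\sum_u\E\bigl(D_ug(X_\tau)\bigr)^2 .
\end{equation}
Similarly, the variance of $P_rg(X_{\tau-r})$ is the integral in
\eqref{poincare} taken over $(r,\tau)$. Integrating over $r$ yields
\begin{equation}\label{second}
 \int_0^\tau r\sum_u\E\bigl(P_rD_ug(X_{\tau-r})\bigr)^2\dd r
 \le\int_0^\tau\E\bigl(P_rg(X_{\tau-r})\bigr)^2\dd r.
\end{equation}

We will use the following form of the Cauchy--Schwarz inequality.

\begin{lemma}\label{LCS}
If $B$ is a bounded random positive semidefinite matrix and $y$ is a
bounded random vector, then $|\E(By)|^2\le\|\E B\|\,\E(y'By)$. The same
holds for conditional expectations.
\end{lemma}

\begin{proof}
For every deterministic unit vector $x$, we have
$(\E x'By)^2\le(x'(\E B)x)\E(y'By)$.
\end{proof}

\section{Second differences}\label{Skey}

Let $R\subseteq V$. For distinct $u,v\notin R$, let $c_{uv}$ be the number
of components of $R$ that are adjacent to both $u$ and $v$. Adding $v$
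merges these components, and thus
\begin{equation}\label{d2}
 \nu_u(R\cup v)-\nu_u(R)=
 \begin{cases}1-c_{uv},&u\sim v,\\-(c_{uv}-1)^+,&u\not\sim v.\end{cases}
\end{equation}
Moreover, $\nu_u$ stays positive once it is positive. Consequently,
\begin{equation}\label{almostdec}
 |D_v\kappa(R\cup u)|\le|D_v\kappa(R)|+\ind{u\sim v}
 \qquad\text{for all }u,v.
\end{equation}

We explore $R$ in $n$ stages. If $i\notin R$, let $O_i:=\{i\}$. If $i$
belongs to the component $A$ of $R$, let $O_i:=\bar A$. At stage $i$ we
inspect the vertices of $O_i$ that have not been inspected earlier. For a
component $A$ with smallest vertex $i$, define its \emph{old boundary} by
\[
 \partial^*\!A:=\bar A\cap(O_1\cup\dots\cup O_{i-1})\subseteq\partial A.
\]
Let $E^*(R)$ be the set of edges $uv$ with $u,v\notin R$ and $c_{uv}=0$.
Writing $x(A):=\sum_{v\in A}x_v$, we define a symmetric matrix $B(R)$ by
\begin{equation}\label{B}
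 x'B(R)x:=\sum_Ax(\partial^*\!A)^2+\sum_{uv\in E^*(R)}(x_u+x_v)^2+|x|^2,
\end{equation}
where the first sum is over the components of $R$.

\begin{lemma}\label{Ldom}
$B(R)$ is positive semidefinite, and $|D_uD_v\kappa(R)|\le B_{uv}(R)$ for
all $u$ and $v$.
\end{lemma}

\begin{proof}
The first claim is clear, and so is $B_{uv}\ge0$. Hence we may assume
$u,v\notin R$. Let $u\ne v$. Among the $c_{uv}$ components adjacent to both
$u$ and $v$, all except possibly the first one explored have both $u$ and
$v$ in their old boundary. Thus $B_{uv}\ge c_{uv}-1$. If $c_{uv}=0$ and
$u\sim v$, then $uv\in E^*(R)$ and $B_{uv}\ge1$. The claim now follows from
\eqref{d2}. In the same way,
$|D_uD_u\kappa|=|1-\nu_u|\le1+(\nu_u-1)^+\le B_{uu}$.
\end{proof}

The next lemma is the key to Theorems~\ref{TA}--\ref{TC}. It says that the
old boundary of a component is typically no larger than the square root of
the size of the component, in a weighted sense.

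\begin{lemma}\label{Lkey}
Let $S\subseteq V$, $s>0$ and $R:=S\cup X_s$. Suppose that
$\E\max(1,\nu_u(R_1))\le m_u$ whenever $R_1$ is obtained from $S$ by adding
vertices independently, each with its own probability at most $1-e^{-s}$.
Then, for every unit vector $x$ with nonnegative entries,
\begin{equation}\label{key}
 \E\sum_Ax(\partial^*\!A)^2\le\frac{16}s\sum_{u:x_u>0}m_ux_u^2\log\frac e{x_u},
\end{equation}
where the sum on the left is over the components of $R$.
\end{lemma}

\begin{proof}
Let $\eta_v\sim\Po(s)$ be independent, and realize $R$ as
$S\cup\{v:\eta_v>0\}$. The variables $\zeta_v:=x_v(\eta_v-s)$ are
independent, with mean 0 and variance $sx_v^2$. For a connected set $A$,
let
\[
 h_A:=\sum_{v\in\bar A}\zeta_v,\qquad w_A:=\sum_{v\in\bar A}x_v^2\le1.
\]

Let $\hat h_i$ be the sum of $\zeta_v$ over the vertices inspected at stage
$i$. We may perform each stage by breadth-first search, revealing one
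$\eta_v$ at a time. The partial sums of the revealed $\zeta_v$ then form a
martingale, and the $\hat h_i$ are its increments between stopping times.
Hence $\E\sum_i\hat h_i^2=s$. If $A$ is a component with smallest vertex
$i$, then $\hat h_i$ is the sum of $\zeta_v$ over
$\bar A\setminus\partial^*\!A$. Since $\zeta_v=-sx_v$ on $\partial A$,
\[
 0\le s\,x(\partial^*\!A)=\hat h_i-h_A\le|\hat h_i|+h_A^-.
\]
Consequently,
\begin{equation}\label{key1}
 s^2\E\sum_Ax(\partial^*\!A)^2\le2s+2\E\sum_A(h_A^-)^2.
\end{equation}

To estimate the last sum, let $z\ge0$ and consider the tilted measure under
which the $\eta_v$ are independent with distributions $\Po(se^{-zx_v})$.
The event that a given set $A$ is a component depends only on
$(\eta_v)_{v\in\bar A}$. The likelihood ratio for these variables is
\[
 \prod_{v\in\bar A}\exp\bigl(-zx_v\eta_v+s(1-e^{-zx_v})\bigr)
 \ge\exp\bigl(-zh_A-sz^2w_A/2\bigr).
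\]
Fix $u$ with $x_u>0$. The number of components $A$ with $u\in\bar A$ is at
most $\max(1,\nu_u(R))$, and its mean under the tilted measure is thus at
most $m_u$. Hence, summing over components,
\begin{equation}\label{key2}
 \E\sum_{A:\,u\in\bar A}\exp\bigl(-zh_A-sz^2w_A/2\bigr)\le m_u.
\end{equation}
We now use the method of mixtures, cf.\ \cite{PKL}, and integrate
\eqref{key2} against the probability density
$(2sx_u^2/\pi)^{1/2}e^{-sx_u^2z^2/2}$ on $z\ge0$. Put
$Y_A:=(h_A^-)^2/(4sw_A)$. If $h_A\le0$, the integrand is a Gaussian
function of $z$ with at least half of its mass on $z\ge0$. Since
$x_u^2\le w_A\le1$, the integral of the term for $A$ is then at least
\[
 \frac{x_u}{(w_A+x_u^2)^{1/2}}\exp\Bigl(\frac{h_A^2}{2s(w_A+x_u^2)}\Bigr)
 \ge\frac{x_u}{\sqrt2}\,e^{Y_A}.
\]
We have $Y_A\le\log(1/x_u)+x_ue^{Y_A}$, and $Y_A=0$ when $h_A>0$. Using
also \eqref{key2} with $z=0$, we obtain
\[
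 \E\sum_{A:\,u\in\bar A}Y_A\le m_u\bigl(\log(1/x_u)+\sqrt2\bigr).
\]
Finally,
$\sum_A(h_A^-)^2=4s\sum_{u:x_u>0}x_u^2\sum_{A:u\in\bar A}Y_A$, and
\eqref{key} follows from \eqref{key1} because $m_u\ge1$.
\end{proof}

\section{Proof of the Berry--Esseen bound}\label{SpfA}

Fix $G$ and $p=1-e^{-\tau}$. For $0<r<\tau$, define
\[
 \xi_v:=D_v\kappa(X_\tau),\quad
 H_v(r):=\E(\xi_v\mid\cF_{\tau-r}),\quad
 y_v(r):=\E(|\xi_v|\mid\cF_{\tau-r}).
\]
By \eqref{poincare}, $\sigma^2=\int_0^\tau\E|H(r)|^2\dd r$. We first show
that there is not much cancellation in $H_v(r)$.

\begin{lemma}\label{Lvar}
The bound \eqref{tavar} holds, and
$\int_0^\tau\E|y(r)|^2\dd r\le C\sigma^2$.
\end{lemma}

\begin{proof}
Let $\chi_v(S)$ be the indicator that $S$ contains neither $v$ nor any of
its neighbours, and let
$b_v:=(1-p)^{d_v+1}\min(\tau,1/(d_v+1))$. If $\chi_v(X_{\tau-r})=1$ and
$r\le1/(2d_v+2)$, then $H_v(r)\ge e^{-r}(1-d_vr)\ge1/2$. The event
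$\chi_v(X_{\tau-r})=1$ has probability at least $(1-p)^{d_v+1}$. Hence
$\sigma^2\ge\frac18\sum_vb_v$, which gives \eqref{tavar} since $\tau\ge p$.

Next, $|D_v\kappa|=2\chi_v-D_v\kappa$, so
$y_v(r)=2P_r\chi_v(X_{\tau-r})-H_v(r)$. Moreover,
\[
 \int_0^\tau\E\bigl(P_r\chi_v(X_{\tau-r})\bigr)^2\dd r
 =(1-p)^{d_v+1}\int_0^\tau e^{-(d_v+1)r}\dd r\le b_v .
\]
The second claim follows.
\end{proof}

In proving \eqref{ta} we may assume $\sigma\ge1$. Since
$\sigma^2\le n^2\P(V_p\ne V)\le n^3(1-p)$, we then have $\tau\le3\log n$,
and thus also $\tau\le Cp\log n$. Let $\cE$ be the event that no vertex has
more than $C_0\Lambda$ neighbours in $X_\tau$. By a Chernoff bound, we can
choose the universal constant $C_0\ge1$ such that $\P(\cE^c)\le n^{-50}$.
Define
\[
 \Gamma:=\int_0^\tau\sum_vH_v(r)\xi_v\dd r,\qquad
 \Gamma^*:=\int_0^\tau\sum_v|H_v(r)|\,|\xi_v|\dd r.
\]
Then $\E\Gamma=\sigma^2$, and $\E\Gamma^*\le C\sigma^2$ by
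Lemma~\ref{Lvar}.

\begin{lemma}\label{LGamma}
The standard deviations of\/ $\Gamma$ and\/ $\Gamma^*$ are at most
$C\Lambda\sigma\log^2n$.
\end{lemma}

\begin{proof}
Let $B:=B(X_\tau)$ and $B_s:=\E(B\mid\cF_{\tau-s})$. Always
$\|B\|\le Cn^2$. On $\cE$, we can apply Lemma~\ref{Lkey} to $S=X_{\tau-s}$
with $m_u=1+C_0\Lambda+p\Delta\le C\Lambda$. For a unit vector,
$\sum_ux_u^2\log(e/x_u)\le1+\frac12\log n$. The last two terms in \eqref{B}
are together at most $2\Delta+1\le\tau(2\Delta+1)/s$. Since $B_s$ has
nonnegative entries, its norm is attained at a nonnegative vector. Hence
\begin{equation}\label{norm}
 \|B_s\|\le\gamma/s\quad\text{on }\cE,\qquad\text{where }
 \gamma:=C\Lambda\log n.
\end{equation}

Both $\Gamma$ and $\Gamma^*$ have the form $\int_0^\tau\Gamma_r\dd r$ with
\[
 \Gamma_r=\sum_vk_v(X_{\tau-r})\,g_v(X_\tau).
\]
For $\Gamma$ we take $g_v=D_v\kappa$ and $k_v=P_rD_v\kappa$, and for
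$\Gamma^*$ we take their absolute values. Fix $r$, and write $y=y(r)$ and
$\ell_v:=P_rg_v$. At the set $X_{\tau-r}$, we have
$|k_v|,|\ell_v|\le y_v$, and by Lemma~\ref{Ldom} also
$|D_uk_v|,|D_u\ell_v|\le(B_r)_{uv}$.

We compute the variance of $\Gamma_r$ by \eqref{covid}, with $t=\tau-s$. If
$s<r$, then
\[
 |D_{u,t}\Gamma_r|=\Bigl|\sum_vk_v(X_{\tau-r})D_ug_v(X_\tau)\Bigr|\le(By)_u.
\]
If $s>r$, then, with $S=X_{\tau-r}$,
\[
 \E(D_{u,t}\Gamma_r\mid\cF_{\tau-r})
 =\sum_v\bigl(\ell_v(S)D_uk_v(S)+k_v(S\cup u)D_u\ell_v(S)\bigr).
\]
By \eqref{almostdec}, $|k_v(S\cup u)|\le y_v+\ind{u\sim v}$. Thus the last
sum is, in absolute value, at most
$2(B_ry)_u+\sum_{v\sim u}|D_u\ell_v(S)|$, where
$B_ry=\E(By\mid\cF_{\tau-r})$. The two cases together yield
\begin{equation}\label{vG}
 \Var\Gamma_r\le8\int_0^\tau\E\bigl|\E(By\mid\cF_{\tau-s})\bigr|^2\dd s
 +2\tau\Delta\,w(r),
\end{equation}
where $w(r):=\sum_{u,v}\E\bigl(P_rD_ug_v(X_{\tau-r})\bigr)^2$.

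By Lemma~\ref{LCS} and \eqref{norm}, using $|y|^2\le n^3$ on $\cE^c$,
\begin{align*}
 \E\bigl|\E(By\mid\cF_{\tau-s})\bigr|^2&\le\E\bigl(\|B_s\|\,y'By\bigr)
 \le\min(\gamma/s,Cn^2)\E(y'By)+Cn^{-43},\\
 \E(y'By)&=\E(y'B_ry)\le(\gamma/r)\E|y|^2+Cn^{-45}.
\end{align*}
Since $\int_0^\tau\min(\gamma/s,Cn^2)\dd s\le C\gamma\log n$, \eqref{vG}
gives
\[
 \Var\Gamma_r\le C\gamma^2\log n\cdot\E|y(r)|^2/r+2\tau\Delta\,w(r)+Cn^{-30}.
\]
By \eqref{second} and Lemma~\ref{Lvar}, $\int_0^\tau rw(r)\dd r\le
C\sigma^2$. Furthermore, $\tau\Delta\le C\gamma$. Hence
\[
 \int_0^\tau r\Var\Gamma_r\dd r\le C\gamma^2\sigma^2\log n.
\]
For $r\le n^{-3}$ we use instead $|\Gamma_r|\le n^3$. By the Minkowski and
Cauchy--Schwarz inequalities, the standard deviation of
$\int_0^\tau\Gamma_r\dd r$ is at most
\[
 1+\Bigl(\int_{\min(n^{-3},\tau)}^\tau\frac{\dd r}r\Bigr)^{1/2}
 \Bigl(\int_0^\tau r\Var\Gamma_r\dd r\Bigr)^{1/2}\le C\gamma\sigma\log n.
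 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
Let $W:=(K(p)-\E K(p))/\sigma$, let $\delta$ be the left-hand side of
\eqref{ta}, and let $\rho:=\Lambda\sigma^{-1}\log^2n$. We may assume
$\rho\le1$. Let $\eps_0:=C_0\Lambda/\sigma$, so that
$|\xi_v|/\sigma\le\eps_0$ on $\cE$, and let $\eps\ge\eps_0$.

For $z\in\mathbb R$, let $h$ be the continuous function that is 1 on
$(-\infty,z]$, 0 on $[z+\eps,\infty)$, and linear in between. The Stein
equation $\psi'(w)-w\psi(w)=h(w)-\int h\dd\Phi$ has a solution with
$|\psi|,|\psi'|\le2$ \cite[Lemma 2.4]{CGS}. The equation shows that, for
$|a|\le\eps$,
\begin{equation}\label{psi}
 |\psi'(w+a)-\psi'(w)|\le|a|\bigl(2+2|w|+\eps^{-1}\ind{|w-z|\le2\eps}\bigr).
\end{equation}
By \eqref{covid},
\[
 \E W\psi(W)=\frac1\sigma\int_0^\tau\sum_v
 \E\bigl[H_v(r)\bigl(\psi(W+\xi_v/\sigma)-\psi(W)\bigr)\bigr]\dd r.
\]
We replace the difference by $\psi'(W)\xi_v/\sigma$, and estimate the error
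by \eqref{psi} on $\cE$ and by $|\psi'|\le2$ on $\cE^c$. This yields
\begin{multline*}
 \Bigl|\E h(W)-\int h\dd\Phi\Bigr|\le2\E\Bigl|1-\frac\Gamma{\sigma^2}\Bigr|
 +\frac4{\sigma^2}\E(\Gamma^*\boldsymbol1_{\cE^c})\\
 +\eps_0\E\Bigl[\frac{\Gamma^*}{\sigma^2}
 \bigl(2+2|W|+\eps^{-1}\ind{|W-z|\le2\eps}\bigr)\Bigr].
\end{multline*}
By Lemma~\ref{LGamma}, the first term is at most $C\rho$. So is the second,
since $\Gamma^*\le\tau n^3$. In the third, $\Gamma^*/\sigma^2$ has mean at
most $C$ and standard deviation at most $C\rho$, and
$\P(|W-z|\le2\eps)\le2\delta+2\eps$. Taking the supremum over $z$, and
using $\eps_0\le C\rho$, we obtain
\[
 \delta\le\eps+C\rho+C_1\frac{\eps_0}\eps(\delta+\eps+\rho)
\]
for a universal constant $C_1\ge1$. The choice $\eps=2C_1\eps_0$ gives
$\delta\le C\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CA}]
For fixed $p$ and $\sigma\ge1$, \eqref{tavar} implies
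$\log n=O(1+\Delta+\log\sigma)$, and (i) follows. In (ii) we may assume
$\mu\ge1$, and then $pd\le\log n$. Thus $\Lambda\le C\log n$, and
$\sigma^2\ge c\mu/(1+pd)\ge c\mu/\log n$ by \eqref{tavar}.
\end{proof}

\section{Proofs for the process}\label{SpfB}

In this section we assume \eqref{var}, and write $\beta=\beta_n$. Constants
may depend on the sequence $(G_n,\beta_n)$ and on the linear combination
considered, but not on $n$ or $J$. Those written $C_t$ may depend on $t$
too.

\subsection{Influences}
Let $\lambda_u(S)$ be the number of neighbours $v$ of $u$ such that the
component of $v$ in $(S\cup v)\setminus u$ contains no other neighbour of
$u$. This is a decreasing function of $S$. Define
\[
 a_u(S):=\max_{R\supseteq S}|1-\nu_u(R)|+\lambda_u(S),\qquad
 \alpha_u(t):=\E a_u(X_t).
\]
Also $a_u$ is decreasing, and it is integer-valued.

Start from $S$ and add vertices one by one. By \eqref{d2}, $\nu_u$ can
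increase only by 1 at a time, and only when we add one of the vertices
counted by $\lambda_u(S)$. Since $\nu_u$ never returns to 0, its total
variation is at most $|1-\nu_u(S)|+2\lambda_u(S)\le2a_u(S)$. In the same
way,
\begin{equation}\label{aub}
 a_u(S)\le|1-\nu_u(S)|+2\lambda_u(S).
\end{equation}

The next lemma replaces all assumptions on the degrees.

\begin{lemma}\label{La}
For every $t>0$ and every integer $k\ge1$,
\begin{gather}
 \E a_u(X_t)^k\le\alpha_u(t/k)^k,\label{hyper}\\
 \alpha_u(t)\le C_t\bigl(|1-\E\nu_u(X_t)|+e^{-td_u/2}\bigr),\label{alpha1}\\
 |\alpha(t)|\le C_t\beta.\label{alpha2}
\end{gather}
\end{lemma}

\begin{proof}
$X_t$ is distributed as the union of $k$ independent copies of $X_{t/k}$,
and $a_u$ is decreasing. This gives \eqref{hyper}.

Let $p=1-e^{-t}$. Whether $v$ is counted by $\lambda_u(X_t)$ does not
depend on whether $v\in X_t$. Thus $p\E\lambda_u(X_t)$ is the expected
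number of such $v$ that are visible. This number is at most $\nu_u$, and
hence at most $2|1-\nu_u|$ unless $\nu_u=1$. If $\nu_u=1$, it vanishes
unless $u$ has exactly one visible neighbour. Hence
\[
 p\E\lambda_u(X_t)\le2\E|1-\nu_u(X_t)|+pd_ue^{-t(d_u-1)}.
\]
Moreover, $\E|1-\nu_u|=\E\nu_u-1+2e^{-td_u}$. Now \eqref{aub} gives
\eqref{alpha1}.

By the equality in \eqref{poincare} and Jensen's inequality,
$\Var\kappa(X_t)\ge te^{-2t}\sum_u(1-\E\nu_u(X_t))^2$. By \eqref{tavar} at
time $t/2$, $\sum_ue^{-td_u}\le C_t\Var\kappa(X_{t/2})$. Thus
\eqref{alpha2} follows from \eqref{alpha1} and \eqref{var}.
\end{proof}

Let $b_k:=1+\sup_n|\alpha(1/k)|^2/\beta^2<\infty$. We number the vertices
in decreasing order of $\sum_k2^{-k}\alpha_u(1/k)^2/(b_k\beta^2)$. These
numbers have sum at most 1, and $\alpha_u(t)$ decreases in $t$, so
$\alpha_j(t)\le C_t\beta j^{-1/2}$. For a vector $x$, let $x^J$ be obtained
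by replacing the first $J$ coordinates by 0. Then
\begin{equation}\label{rho}
 \rho_J(t):=\beta^{-1}|\alpha(t/4)^J|_4\le C_tJ^{-1/4},\qquad J\ge1.
\end{equation}
If (iii) in Theorem~\ref{TB} holds, then $\max_u\alpha_u(t)=o(\beta)$ by
\eqref{alpha1}, and thus by \eqref{alpha2}
\begin{equation}\label{rho0}
 \rho_0(t)\to0\qquad\text{as }n\to\infty.
\end{equation}

\subsection{The Gaussian part}
Let $W:=\beta^{-1}\sum_ic_i\kappa(X_{\tau_i})$ with fixed $c_i$ and
$\tau_i>0$, and let $\tau^*:=\max_i\tau_i$ and $\tau_*:=\min_i\tau_i$. By
\eqref{clark}, $W-\E W=M^\bullet+M^\circ$, where
\begin{gather*}
 M^\bullet:=\sum_{v\le J}\int_0^{\tau^*}H_v(t)\dd\tilde I_v(t),\qquad
 M^\circ:=\sum_{v>J}\int_0^{\tau^*}H_v(t)\dd\tilde I_v(t),\\
 H_v(t):=\beta^{-1}\sum_{i:\tau_i>t}c_iP_{\tau_i-t}D_v\kappa(X_t).
\end{gather*}
(This $H_v$ is not the one in Section~\ref{SpfA}.) By Jensen's inequality
and \eqref{hyper}, uniformly in $t$,
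\begin{equation}\label{Hk}
 \E|H_v(t)|^k\le C\beta^{-k}\alpha_v(\tau_*/4)^k,\qquad k\le4.
\end{equation}
Let $\Psi_t:=\sum_{v>J}H_v(t)^2$, so that
$\Var M^\circ=\int_0^{\tau^*}\E\Psi_t\dd t$. We regard $H_v(t)$ and
$\Psi_t$ as functions of $X_t$.

\begin{lemma}\label{LPsi}
For every $t\in(0,\tau^*)$ that is not one of the $\tau_i$,
\begin{equation}\label{lpsi}
 \Var\Psi_t\le C_t\rho_J(t),\qquad
 \E\Var(H_u(t)\mid\cG_J)\le C_t\rho_J(t)\quad\text{for all }u.
\end{equation}
\end{lemma}

\begin{proof}
Write $a_u=a_u(X_t)$. Let $Q$ be the matrix
$\sum_{i:\tau_i>t}\E(B(X_{\tau_i})\mid\cF_t)$, with the rows and columns
for which $a_u=0$ replaced by zeros. It is positive semidefinite. If
$a_u=0$, then $D_u\kappa$ vanishes on all supersets of $X_t$. Hence
Lemma~\ref{Ldom} gives
\[
 |D_uH_v(t)|\le CQ_{uv}/\beta\qquad\text{for all }u,v.
\]
For $R\supseteq X_t$, we have $\nu_u(R)\le1+a_u$, and $u$ lies in at most
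$\lambda_u(R)\le a_u$ edges of $E^*(R)$. Thus $Q_{uu}\le Ca_u$. Let
$x\ge0$ be a unit vector supported on a set $I$ on which $a_u\ge1$. By
Lemma~\ref{Lkey} with $m_u=1+a_u$, and H\"older's inequality,
\[
 x'Qx\le C_t\sum_{u:x_u>0}a_ux_u^2\log\frac e{x_u}
 \le C_t\sum_{u\in I}a_ux_u^{3/2}
 \le C_t\Bigl(\sum_{u\in I}a_u^4\Bigr)^{1/4}.
\]
Hence $\|Q\|\le C_t|a|_4\le C_t|a|$, and the submatrix $Q^J$ with indices
greater than $J$ has $\|Q^J\|\le C_t|a^J|_4$.

At both $X_t$ and $X_t\cup u$, we have $|H_v|\le Ca_v/\beta$. Thus
$|D_u\Psi_t|\le C\beta^{-2}(Qa^J)_u$, and by Lemma~\ref{LCS},
\[
 \sum_u(D_u\Psi_t)^2\le C\beta^{-4}\|Q\|\,\|Q^J\|\,|a|^2
 \le C_t\beta^{-4}|a|^3|a^J|_4.
\]
By \eqref{hyper} and Minkowski's inequality,
$\E|a|^4\le|\alpha(t/4)|^4\le C_t\beta^4$ and
$\E|a^J|_4^4\le\beta^4\rho_J(t)^4$. H\"older's inequality and
\eqref{poincare} now give the first bound in \eqref{lpsi}.

For the second, we apply \eqref{poincare} conditionally on $\cG_J$. Since
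$Q$ is positive semidefinite, $\sum_{v>J}Q_{uv}^2\le Q_{uu}\|Q^J\|$, and
thus
\[
 \E\Var(H_u(t)\mid\cG_J)\le C_t\beta^{-2}\E\sum_{v>J}Q_{uv}^2
 \le C_t\beta^{-2}\E\bigl(a_u|a^J|_4\bigr)\le C_t\rho_J(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
Let $\Xi$ be complex and $\cG_J$-measurable with $|\Xi|\le1$, and let
$\Xi_t:=\E(\Xi\mid\cF_t)$ and $M_t^\circ:=\E(M^\circ\mid\cF_t)$. These
martingales have finite variation and no common jumps. Hence
$\phi(t):=\E(\Xi_te^{\ii M_t^\circ})$ is absolutely continuous, with
\[
 \phi'(t)=\E\Bigl[\Xi_te^{\ii M_t^\circ}
 \sum_{v>J}\bigl(e^{\ii H_v(t)}-1-\ii H_v(t)\bigr)\Bigr].
\]
Thus $|\phi'(t)+\frac12\phi(t)\E\Psi_t|\le
e_J(t):=\E|\Psi_t-\E\Psi_t|+\sum_{v>J}\E|H_v(t)|^3$. We solve this
differential inequality and take the supremum over $\Xi$, which gives
\begin{equation}\label{cf}
 \E\bigl|\E(e^{\ii M^\circ}\mid\cG_J)-e^{-\Var M^\circ/2}\bigr|
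 \le\int_0^{\tau^*}e_J(t)\dd t.
\end{equation}
By \eqref{Hk} and \eqref{alpha2}, $e_J(t)\le C$. By \eqref{Hk} and
Lemma~\ref{LPsi}, for all but finitely many $t$,
\begin{equation}\label{eJ}
 e_J(t)\le C_t\rho_J(t)^{1/2}+C\rho_J(\tau_*).
\end{equation}
Hence, by \eqref{rho} and dominated convergence, the right-hand side of
\eqref{cf} tends to 0 as $J\to\infty$, uniformly in $n$.

It remains to compare $M^\circ$ and $W-\E(W\mid\cG_J)$. Since
$\E(M^\circ\mid\cG_J)=0$, their difference is
$M^\bullet-\E(M^\bullet\mid\cG_J)$. The variable $\E(H_u(t)\mid\cG_J)$ is a
function of $X_t\cap\{1,\dots,J\}$. If we use it instead of $H_u(t)$ in the
definition of $M^\bullet$, we obtain a $\cG_J$-measurable variable.
Therefore
\begin{equation}\label{hub}
 \E\bigl(M^\bullet-\E(M^\bullet\mid\cG_J)\bigr)^2
 \le\int_0^{\tau^*}\sum_{u\le J}\E\Var(H_u(t)\mid\cG_J)\dd t.
\end{equation}
Choose a subsequence along which $\alpha_u(1/k)/\beta$ converges, to
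$\bar\alpha_{u,k}$ say, for all $u$ and $k$. By \eqref{alpha2},
$\sum_u\bar\alpha_{u,k}^2<\infty$. Take $k$ with $1/k\le\tau_*/4$. By
\eqref{Hk}, \eqref{lpsi} and \eqref{rho}, the $\limsup$ of \eqref{hub} as
$n\to\infty$ is at most
\[
 \int_0^{\tau^*}\sum_{u=1}^\infty
 \min\bigl(C_tJ^{-1/4},\,C\bar\alpha_{u,k}^2\bigr)\dd t.
\]
This tends to 0 as $J\to\infty$, by dominated convergence. Together with
\eqref{cf}, this proves \eqref{tc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
Assume (iii). Take $J=0$ in \eqref{cf} and \eqref{eJ}. By \eqref{rho0} and
dominated convergence, $\E e^{\ii(W-\E W)}-e^{-\Var W/2}\to0$. This gives
(i) and the claim about covariances. Every jump after time $t$ is at most
$\max_ua_u(X_t)$, whose fourth moment is at most $\beta^4\rho_0(t)^4$.
Hence (ii) holds too.

Suppose now that (iii) fails. Along a subsequence, there are then vertices
$u=u_n$ and a fixed $\tau$ with $\E\nu_u(X_\tau)\ge c\beta$. Let
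$t\in[\tau/2,\tau]$. Given $X_\tau$, select one neighbour of $u$ in each of
the components counted by $\nu_u(X_\tau)$. Each selected vertex belongs to
$X_t$ with probability at least $1/2$, and those that do lie in different
components of $X_t\setminus u$. Thus $\E\nu_u(X_t)\ge c\beta/2$. On the
other hand, $\nu_u(X_t)\le1+a_u(X_{\tau/2})$, which has second moment
$O(\beta^2)$. By the Paley--Zygmund inequality, there is $c_1>0$ such that
for large $n$,
\begin{equation}\label{PZ}
 \P\bigl(\nu_u(X_t)-1\ge c_1\beta\bigr)\ge c_1,\qquad\tau/2\le t\le\tau.
\end{equation}
The process $\nu_u(X_t)$ is independent of $T_u$, and the jump at $T_u$ is
$1-\nu_u(X_{T_u})$. Hence (ii) fails.

To see that (i) fails, divide $[\tau/2,\tau]$ into $k$ equal intervals. For
one such interval $(s,t]$, let $F:=\kappa(X_t)-\kappa(X_s)$. By
\eqref{covid},
\[
 \Var F\le\sum_v\Bigl(s\E\bigl(D_v\kappa(X_t)-D_v\kappa(X_s)\bigr)^2
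 +(t-s)\E\bigl(D_v\kappa(X_t)\bigr)^2\Bigr).
\]
The total variation of $D_v\kappa(X_t)$ over $t\ge\tau/2$ is at most
$3a_v(X_{\tau/2})$. Thus the $k$ variances have sum at most $C\beta^2$,
where $C$ does not depend on $k$. Along a further subsequence, one fixed
interval has $\Var F\le C\beta^2/k$, and $(F-\E F)/\beta$ converges in
distribution. If (i) holds, the limit is centred normal, and so
\[
 \limsup\P\bigl(|F-\E F|\ge c_1\beta/2\bigr)\le2e^{-ck}.
\]
But given all times except $T_u$, the values of $F$ in the two cases
$T_u\in(s,t]$ and $T_u>t$ differ by $\nu_u(X_t)-1$. Each case has
probability at least $c/k$. By \eqref{PZ},
$\P(|F-\E F|\ge c_1\beta/2)\ge c\,c_1/k$. This is a contradiction if $k$ is
large.
\end{proof}

\section{Proof for sparse graphs}\label{SpfD}

We assume the conditions of Theorem~\ref{TD}, and return to the time scale
$p$. Uniform integrability implies $\sum_vd_v^2=O(n)$ and
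$\Delta=o(\sqrt n)$. Hence \eqref{var} holds with $\beta_n=\sqrt n$, and
$Z_n$ is asymptotically Gaussian by Theorem~\ref{TB}. We write
$\nabla_ug(S):=g(S\cup u)-g(S\setminus u)$, so that
$\frac{\mathrm d}{\mathrm dp}\E g(V_p)=\sum_u\E\nabla_ug(V_p)$. Let
$f_n(p):=\E K_n(p)/n$. By \eqref{nu}, $|f_n'|\le C$ on $[0,1]$.

\begin{lemma}\label{Lcov}
$f_n'\to f'$ uniformly on compact subsets of $(0,1)$. Furthermore,
$\Cov(Z_n(p),Z_n(q))\to\varsigma(p,q)$ for $p,q\in(0,1)$.
\end{lemma}

\begin{proof}
The first part is the argument of \cite{AKN}. Let $p$ lie in a compact
subset of $(0,1)$, and let $\kappa^M$ count the components $A$ with
$|\bar A|>M$. A connected set $A$ is a component with probability
$p^{|A|}(1-p)^{|\partial A|}$, and thus
\[
 \frac{\mathrm d}{\mathrm dp}\E\kappa^M(V_p)
 =\E\sum_{A:\,|\bar A|>M}\Bigl(\frac{|A|}p-\frac{|\partial A|}{1-p}\Bigr),
\]
summing over components. If we explore the component $A$ of a vertex $v$,
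the term for $A$ is the position after $|\bar A|$ steps of a centred random
walk $S_j$ with steps $1/p$ and $-1/(1-p)$. Moreover,
$|\bar A|\le\sum_{v\in A}(d_v+1)$. By Doob's inequality for the reverse
martingale $S_j/j$,
\begin{equation}\label{akn}
 \Bigl|\frac{\mathrm d}{\mathrm dp}\E\kappa^M(V_p)\Bigr|
 \le\sum_v(d_v+1)\E\sup_{j>M}\frac{|S_j|}j\le\frac{Cn}{\sqrt M}.
\end{equation}
The second derivative of $\E(\kappa-\kappa^M)(V_p)$ is at most $C_Mn$ in
absolute value. Hence the functions $f_n'$ are equicontinuous. Local
convergence gives $f_n\to f$, and the first claim follows.

Let $A_u$ be the component of $u$ in $V_p\cup u$. We have
$\nabla_u\kappa^M\le1$, and $\nabla_u\kappa^M>0$ only if
$M<|\bar A_u|\le(d_u+1)(M+1)$. By \eqref{akn} and local convergence,
\[
 \limsup_{n\to\infty}\frac1n\sum_u\E|\nabla_u\kappa^M(V_p)|
 \le CM^{-1/2}+2\P(M<|\bar A_o|<\infty),
\]
which tends to 0 as $M\to\infty$. Since $|\nabla_u\kappa^M|\le d_u+1$,
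uniform integrability and \eqref{poincare} give
$\lim_M\limsup_nn^{-1}\Var\kappa^M(V_p)=0$.

Finally, $I_{A_1}(p)$ and $I_{A_2}(q)$ are independent if $\bar A_1$ and
$\bar A_2$ are disjoint. Thus $n^{-1}$ times the covariance of
$\kappa-\kappa^M$ at $p$ and $q$ is the average, over all roots $o$ in
$G_n$, of the sum in \eqref{cov}. This sum depends only on a ball of
bounded radius, and it is at most $2(d_o+1)^2$ in absolute value. Hence the
average converges as $n\to\infty$. Letting $M\to\infty$ shows that the
limit \eqref{cov} exists, and proves the second claim.
\end{proof}

For tightness we use the cycle rank $\omega(S):=e(G[S])-|S|+\kappa(S)$.
Here $\nabla_u\omega(S)$ equals the number of neighbours of $u$ in $S$
minus $\nu_u(S)$. It lies in $[0,d_u]$, and by \eqref{d2} it is increasing
in $S$. Let
\[
 \Omega_n(p):=\frac1n\sum_u\nabla_u\omega(V_p),\qquad
 \mu_n(p):=\E\Omega_n(p)=\frac1n\frac{\mathrm d}{\mathrm dp}\E\omega(V_p).
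\]
By Lemma~\ref{Lcov}, the increasing functions $\mu_n$ are equicontinuous on
compact subsets of $(0,1)$.

\begin{lemma}\label{LLLN}
For every $p\in(0,1)$, $\Omega_n(p)=\mu_n(p)+\op(1)$.
\end{lemma}

\begin{proof}
Write $\Omega_n(p)=\Omega^0+\Omega^1$, where the two terms come from
$u\notin V_p$ and $u\in V_p$. They are bounded, with means $(1-p)\mu_n(p)$
and $p\mu_n(p)$. Since $\nabla_u\omega$ is increasing, for small
$\delta>0$,
\begin{align*}
 \frac{\delta n}{1-p}\,\Omega^0&\le\E(\omega(V_{p+\delta})\mid V_p)-\omega(V_p),\\
 \frac{\delta n}p\,\Omega^1&\ge\omega(V_p)-\E(\omega(V_{p-\delta})\mid V_p).
\end{align*}
The right-hand sides have variance $O(n)$ by \eqref{poincare}. Hence
$\Omega^0\le(1-p)\mu_n(p+\delta)+\op(1)$ and
$\Omega^1\ge p\mu_n(p-\delta)+\op(1)$. Since $\delta$ is arbitrary, each
term exceeds its mean, or falls below it, respectively, by at most
$\op(1)$. For bounded variables this implies concentration at the mean.
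\end{proof}

We also use the following inequality of Ivanisvili, van Handel and Volberg
\cite[Theorem 1.2]{IVV}. Let $\varphi$ map $\{\pm1\}^n$ into a vector space
with a seminorm $\|\cdot\|$. Let $\epsilon$ be uniform on $\{\pm1\}^n$, and
let $\epsilon^u$ be $\epsilon$ with the sign of coordinate $u$ changed.
Then
\begin{equation}\label{ivv}
 \E\|\varphi(\epsilon)-\E\varphi(\epsilon)\|\le\frac\pi4\int
 \E\Bigl\|\sum_u\delta_u(\theta)
 \bigl(\varphi(\epsilon)-\varphi(\epsilon^u)\bigr)\Bigr\|\dd\mathsf m(\theta).
\end{equation}
Here $\mathsf m$ is a fixed probability measure on $(0,\infty)$. For each
$\theta$, the $\delta_u(\theta)$ are i.i.d.\ and independent of $\epsilon$,
with a two-point distribution that depends only on $\theta$ and has mean 0
and variance 1.

\begin{lemma}\label{Ltight}
The sequence $Z_n$ is tight in $D[0,1]$, and its limits are continuous.
\end{lemma}

\begin{proof}
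Given a partition $0=p_0<\dots<p_m=1$, with intervals $I_j=(p_{j-1},p_j]$,
let $\|z\|:=\max_j\sup_{p\in I_j}|z(p)-z(p_{j-1})|$. It suffices to show
that $\limsup_n\E\|Z_n\|$ can be made arbitrarily small by the choice of
partition.

Take two independent families $(U_u^+)$ and $(U_u^-)$ of uniform times, and
let $\varphi(\epsilon)$ be the process $n^{-1/2}K$ built from the times
$U_u^{\epsilon_u}$. Then $\varphi(\epsilon)$ and $\varphi(-\epsilon)$ are
independent copies of $n^{-1/2}K$. We apply \eqref{ivv} conditionally on
the times, and then symmetrize with independent random signs $\xi_u$. This
gives
\[
 \E\|Z_n\|\le\E\|\varphi(\epsilon)-\varphi(-\epsilon)\|
 \le C\int\E\|Y_\theta\|\dd\mathsf m(\theta),\qquad
 Y_\theta:=\sum_u\xi_u\delta_u(\theta)g_u.
\]
Here $g_u(p)$ equals $\pm n^{-1/2}(1-\nu_u(V_p))$ for $p$ between $U_u^+$
and $U_u^-$, and 0 otherwise, where $V_p$ is built from the times
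$U_v^{\epsilon_v}$. The total variation of $g_u$ is at most
$4(d_u+1)n^{-1/2}$. Define the random measure
\[
 \varrho:=4n^{-1/2}\sum_u\delta_u(\theta)^2(d_u+1)\,|\mathrm dg_u|.
\]
Conditionally on everything except the $\xi_u$, we have
$\E(Y_\theta(q)-Y_\theta(p))^4\le3\varrho((p,q])^2$. The maximal inequality
\cite[Theorem 12.2]{Billingsley} then bounds the conditional probability
that $\|Y_\theta\|\ge x$ by $Cx^{-4}\sum_j\varrho(I_j)^2$. Hence
\[
 \E\|Y_\theta\|\le C\bigl(\E\varrho([0,1])\bigr)^{1/4}
 \bigl(\E\max_j\varrho(I_j)\bigr)^{1/4}.
\]
We have $\E\varrho([0,1])\le C$ uniformly in $\theta$. By dominated
convergence, it is enough to find a sequence of partitions along which
$\limsup_n\E\max_j\varrho(I_j)\to0$ for every fixed $\theta$.

For fixed $\theta$ the $\delta_u(\theta)$ are bounded. By uniform
integrability, the vertices with $d_u>M$ contribute an arbitrarily small
amount to $\varrho([0,1])$ if $M$ is large. Consider the remaining
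vertices. On the first and the last interval, $g_u$ is constant unless
$U_u^+$ or $U_u^-$ lies in the interval. Their contribution to
$\varrho(I_j)$ is thus at most $C_{M,\theta}|I_j|+\op(1)$. On any interval,
the variation of $\nu_u$ is at most the increase of $\nabla_u\omega$ plus
the number of neighbours of $u$ that become visible. By Lemma~\ref{LLLN}
and Chebyshev's inequality, the contribution to each of the other intervals
is therefore at most
\[
 C_{M,\theta}\bigl(\mu_n(p_j)-\mu_n(p_{j-1})+|I_j|\bigr)+\op(1).
\]
We choose first the two end intervals short, and then the others so short
that $\mu_n$ varies little on each of them, uniformly in $n$. Since
$\varrho([0,1])\le C_\theta$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TD}]
Theorem~\ref{TB} and Lemmas~\ref{Lcov} and~\ref{Ltight} yield \eqref{tdc}.

The convergence holds jointly with $n^{-1/2}(N(p)-np)\dto W^\circ(p)$, a
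Brownian bridge, and the pair $(Z,W^\circ)$ is Gaussian. Indeed, adding
terms $c\,n^{-1/2}N(q)$ to $W$ in Section~\ref{SpfB} adds to $H_v(t)$ a
bounded deterministic multiple of $n^{-1/2}\ind{v\notin X_t}$. The proof
then goes through with $a_v$ replaced by $a_v+1$ and the identity matrix
added to $Q$. Furthermore,
\[
 n^{-1}\Cov(K_n(p),N(q))=\bigl(\min(p,q)-pq\bigr)f_n'(p),
\]
which converges by Lemma~\ref{Lcov}.

We pass to discrete time as in \cite[Appendix A]{Janson}. Let $u_n(p)$ be
the time when $\lfloor np\rfloor$ vertices have become visible. Then,
uniformly in $p$,
\[
 n^{1/2}(u_n(p)-p)=-n^{-1/2}(N(p)-np)+\op(1).
\]
The left-hand side of \eqref{tdd} equals
$Z_n(u_n(p))+n^{1/2}\bigl(f_n(u_n(p))-f_n(p)\bigr)$. The derivatives $f_n'$
are uniformly bounded and converge to $f'$ locally uniformly on $(0,1)$,
and $W^\circ$ vanishes at 0 and 1. Hence \eqref{tdd} holds with
$\dot Z=Z-f'W^\circ$. The covariance of $\dot Z$ follows from the formulas
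above.
\end{proof}

\end{document}
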